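\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Super congruences to all orders for weighted sums of $\binom ak\binom{-1-a}k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime, and let $a,b$ be $p$-adic integers. For $p>3$, Z.-H. Sun determined $\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k$, and the same sum with weight $1/(2k+1)$, modulo $p^3$. We prove an exact $p$-adic identity for
$$\sum_{k=0}^{N-1}\binom ak\binom{-1-a}k\frac1{k+b},$$
valid for every length $N$, and a companion identity for the unweighted sum. The normalized remainder is locally analytic in $(N,a,b)$ and symmetric in $N$ and $b$. We extend both of Sun's congruences to modulus $p^4$ and to all lengths $pn$, which proves and sharpens a conjecture of Z.-W. Sun. We show that a formula modulo $p^r$ needs harmonic sums of depth exactly $r-2$. For $p>5$ we also prove
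$$\sum_{k=0}^{p-1}\frac{4k+1}{2k+1}\cdot\frac{\binom{2k}k\binom{3k}k}{27^k}\equiv\Big(\frac p3\Big)+\frac2{27}p^4B_{p-4}\Big(\frac13\Big)\pmod{p^5},$$
together with its extension to all lengths $pn$.
\end{abstract}
\maketitle

\section{Introduction}

Let $p>3$ be a prime, and put $c_k(a)=\binom ak\binom{-1-a}k$. For $a=-\frac12,-\frac13,-\frac14,-\frac16$ the number $c_k(a)$ equals
\begin{equation*}
\frac{\binom{2k}k^2}{16^k},\qquad\frac{\binom{2k}k\binom{3k}k}{27^k},\qquad\frac{\binom{2k}k\binom{4k}{2k}}{64^k},\qquad\frac{\binom{3k}k\binom{6k}{3k}}{432^k}.\tag{1.1}
\end{equation*}
Rodriguez-Villegas \cite{RV} predicted, and Mortenson \cite{M1,M2} proved, that in these four cases $\sum_{k=0}^{p-1}c_k(a)$ is congruent modulo $p^2$ to the Legendre symbols $(\frac{-1}p)$, $(\frac{-3}p)$, $(\frac{-2}p)$, $(\frac{-1}p)$.

The Bernoulli and Euler polynomials have the generating functions
$$\frac{ze^{xz}}{e^z-1}=\sum_{n\ge0}B_n(x)\frac{z^n}{n!},\qquad\frac{2e^{xz}}{e^z+1}=\sum_{n\ge0}E_n(x)\frac{z^n}{n!}.$$
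We write $B_n=B_n(0)$, $E_n=2^nE_n(\frac12)$, $H_n^{(j)}=\sum_{i=1}^ni^{-j}$ and $H_n=H_n^{(1)}$. Let $\Z_p$ be the ring of $p$-adic integers. The notation $x\equiv y\pmod M$ means $x-y\in M\Z_p$. For $x\in\Z_p$ let $\langle x\rangle_p$ be its least nonnegative residue modulo $p$, and let $x'=(x+\langle-x\rangle_p)/p$. Thus $N'=\lceil N/p\rceil$ for an integer $N$. For $a\in\Z_p$ we always write
$$a=m+pt,\qquad m=\langle a\rangle_p.$$
The sums studied here are
$$S_N(a)=\sum_{k=0}^{N-1}c_k(a),\qquad S_N(a,b)=\sum_{k=0}^{N-1}\frac{c_k(a)}{k+b},\qquad T_N(a)=\sum_{k=0}^{N-1}\frac{2a+1}{2k+1}c_k(a).$$

Z.-H. Sun \cite{S2} showed that $S_p(a)\equiv(-1)^m\pmod{p^2}$. The main results of his paper \cite{S3} are
\begin{align*}
S_p(a)&\equiv(-1)^m+p^2t(t+1)E_{p-3}(-a)\pmod{p^3},\tag{1.2}\\
T_p(a)&\equiv1+2t+p^2t(t+1)B_{p-2}(-a)\pmod{p^3}\qquad(p\nmid2a+1).\tag{1.3}
\end{align*}
The case $a=-\frac12$ of (1.2) is due to Z.-W. Sun \cite{Su1}.

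Later work changed the length or the weight. In the four cases (1.1), Liu \cite{L} proved $S_{pn}(a)\equiv(-1)^mS_n(a)\pmod{p^2}$. Congruences of this kind modulo $p^{2r}$ for the length $p^r$ are due to Guo and Zudilin \cite{GZ} and Ni \cite{N}. Z.-W. Sun \cite[Conjecture 5.4]{Su2} conjectured that in the same four cases, for all $n\ge1$,
\begin{equation*}
\frac{S_{pn}(a)-(-1)^mS_n(a)}{n^2c_n(a)}\equiv-p^2C\pmod{p^3},\tag{1.4}
\end{equation*}
where $C=4E_{p-3}$, $\frac32B_{p-2}(\frac13)$, $E_{p-3}(\frac14)$, $20E_{p-3}$ respectively. Sums of length $(p+1)/2$ were treated modulo $p^2$ in \cite{MS,S4}. Z.-H. Sun \cite{S5} found $S_p(a,b)$ modulo $p^2$ under restrictions on $a$ and $b$, and Mao \cite{Ma} evaluated special cases of $pS_p(a,b)$ modulo $p^3$.

In Section 2 we treat all lengths, all weights $1/(k+b)$ and all powers of $p$ at once. Let $\Gamma_p$ be Morita's $p$-adic gamma function, and put
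\begin{equation*}
\lambda(a,b)=\frac{(t+b')\,\Gamma_p(b)^2}{\Gamma_p(b+pt)\Gamma_p(b-pt)}\cdot\frac{\prod_{i=0}^{m-1}(a-b-i)}{\prod_{i=0}^{m}(a+b-i)}.\tag{1.5}
\end{equation*}
If a factor $a+b-i$ is divisible by $p$, it equals $p(t+b')$, and $t+b'$ is to be cancelled. Let $\delta(N,b)=1$ if $\langle-N\rangle_p+\langle-b\rangle_p<p$, in particular if $p\mid N$. Otherwise let $\delta(N,b)=p(N'+b'-1)$. Our main result, Theorem 2.1, states that for every odd prime $p$,
\begin{align*}
S_N(a,b)&=\lambda(a,b)S_{N'}(t,b')+N^2c_N(a)\frac{G(N,a,b)}{\delta(N,b)},\tag{1.6}\\
S_N(a)&=(-1)^mS_{N'}(t)+N^2c_N(a)F(N,a).\tag{1.7}
\end{align*}
On each residue class, $F$ and $G$ are power series in $pN',pt,pb'$ with explicitly bounded coefficients. Moreover, the length and the pole can be exchanged:
$$G(N,a,b)=G(b,a,N).$$
From this reciprocity law we obtain an explicit analogue of (1.2) and (1.3) for every $b$.

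In Section 3 we extend (1.2) and (1.3) to all lengths $pn$, modulo $p^4n^2c_n(t)$ and with no restriction on $a$. This contains (1.4). A double harmonic sum appears in the result, and it cannot be avoided: we prove that a formula modulo $p^r$ needs depth exactly $r-2$.

In Section 4 we show that for $a=-\frac13$ the remainders of $S$ and $T$ cancel to second order. If $A_N=\sum_{k=0}^{N-1}\frac{4k+1}{2k+1}\binom{2k}k\binom{3k}k27^{-k}$, then for $p>5$ and all $n\ge1$,
\begin{equation*}
\frac{27^n}{n^4\binom{2n}n\binom{3n}n}\Big(A_{pn}-\Big(\frac p3\Big)A_n\Big)\equiv\frac{p^4}3B_{p-4}\Big(\frac13\Big)\pmod{p^5}.\tag{1.8}
\end{equation*}
The case $n=1$ modulo $p^3$ is \cite[Corollary 3.2]{S3}. We believe that the vanishing modulo $p^4$ was first predicted by Z.-W. Sun (cf. \cite[Section 5]{Su1} and \cite{Su3}). We know of no earlier proof of it.

Our starting point is the recurrence in $a$ from \cite{S2,S3}. The use of parameter values at which a series terminates is also a known idea; see \cite{GZ,MP,PTW}. Our additional step is to solve the recurrence exactly, with $N$ as a $p$-adic variable.

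\section{Congruences for $\sum_{k=0}^{N-1}\binom ak\binom{-1-a}k\frac1{k+b}$ modulo all powers of $p$}

In this section $p$ is an odd prime. Let $v_p$ and $|\cdot|$ be the $p$-adic valuation and absolute value, and put $\pi=p^{-1/(p-1)}$. Then $|p|<\pi<1$, and $|k!|\ge\pi^{k-1}$ for $k\ge1$. For a power series $f=\sum f_{ijk}X^iY^jZ^k$ over $\Q_p$ put
$$\|f\|_\pi=\sup|f_{ijk}|\pi^{i+j+k}.$$
If this is finite, $f$ converges for $|X|,|Y|,|Z|<\pi$. If $\|f\|_\pi\le\pi^{-s}$ and $X,Y,Z\in p\Z_p$, then
\begin{equation*}
\text{each term of $f$ of degree $d$ has valuation at least }d-\Big\lfloor\frac{d+s}{p-1}\Big\rfloor.\tag{2.1}
\end{equation*}
For $p>3$ we shall use the following congruences \cite[Section 5]{S1}:
\begin{equation*}
\frac{H_{p-1}}{p^2}\equiv-\frac13B_{p-3},\qquad\frac{H^{(2)}_{p-1}}p\equiv\frac23B_{p-3},\qquad\frac{H^{(2)}_{(p-1)/2}}p\equiv\frac73B_{p-3}\pmod p.\tag{2.2}
\end{equation*}

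\begin{lemma}[cf. \cite{S2,S3}]
Let $W_N(a)=\prod_{i=1}^{N-1}(1-a^2/i^2)$. Then
\begin{gather*}
(a-k)c_k(a)=(a+k)c_k(a-1)=aW_{k+1}(a),\qquad N^2c_N(a)=-a(a+N)W_N(a),\tag{2.3}\\
(a+b)S_N(a,b)-(a-b)S_N(a-1,b)=S_N(a)+S_N(a-1)=2W_N(a).\tag{2.4}
\end{gather*}
\end{lemma}

\begin{proof}
The formula $c_k(a)=\prod_{i=1}^k(i-1-a)(i+a)/i^2$ gives (2.3). With $W_0=0$ it follows that
$$\frac{(a+b)c_k(a)-(a-b)c_k(a-1)}{k+b}=c_k(a)+c_k(a-1)=2W_{k+1}(a)-2W_k(a).$$
Summing over $k$ gives (2.4).
\end{proof}

For a positive integer $x$ put
\begin{equation*}
\omega(x,Y)=\prod_{0<i<x,\ p\nmid i}\Big(1-\frac{Y^2}{i^2}\Big),\qquad\text{so that}\quad W_x(pt)=\omega(x,pt)W_{x'}(t).\tag{2.5}
\end{equation*}

\begin{lemma}
Let $0\le\nu<p$. For $X=p,2p,\dots$ the product $\omega(X-\nu,Y)$ is given by a power series in $1+Y^2\Q_p[[X,Y]]$ with $\|\omega^{\pm1}-1\|_\pi\le\pi$. This defines $\omega(x,Y)$ for all $x\in\Z_p$, and
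$$\omega(0,Y)=\omega(\tfrac12,Y)=\omega(x,Y)\omega(1-x,Y)=1.$$
For $Y\in p\Z_p$ we have $\omega(x,Y)=\Gamma_p(x+Y)\Gamma_p(x-Y)/\Gamma_p(x)^2$.
\end{lemma}

\begin{proof}
Let $X=pn$, and write the indices in (2.5) as $i+pl$ with $0<i<p$ and $0\le l<n$. Expanding in powers of $pl$ gives
\begin{equation*}
\log\omega(X,Y)=-\frac2p\sum_{e=2,4,\dots}\ \sum_{d\ge0}(-1)^dC_{e,d}H_{p-1}^{(e+d)}Y^eP_d(X),\tag{2.6}
\end{equation*}
where
$$C_{e,d}=\frac{(e+d-1)!}{e!\,(d+1)!},\qquad P_d(X)=(d+1)p^{d+1}\sum_{l=0}^{n-1}l^d=\sum_{i=0}^d\binom{d+1}iB_ip^iX^{d+1-i}.$$
Since $B_1\in\Z_p$ and $pB_i\in\Z_p$, we have $|B_ip^i|\le\pi^i$. Hence $\|P_d\|_\pi\le\pi^{d+1}$.

Put $w=e+d$, and let $p^\ell\le w<p^{\ell+1}$. Both $weC_{e,d}$ and $w(d+1)C_{e,d}$ are binomial coefficients. If $p\nmid w$, then $v_p(C_{e,d})\ge-v_p(e)$. If $p\mid w$, then $e$ or $d+1$ is prime to $p$, so $v_p(C_{e,d})\ge-v_p(w)$. In both cases $v_p(C_{e,d})\ge-\ell$. In particular (2.6) can be rearranged as a power series in $X,Y$. As $p\mid H_{p-1}^{(w)}$ unless $p-1\mid w$, and $p^\ell>\ell(p-1)$, we have
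$$\frac w{p-1}+v_p\big(H_{p-1}^{(w)}\big)\ge\Big\lceil\frac w{p-1}\Big\rceil\ge\ell+1.$$
So each term of (2.6) has norm at most $p^{\ell+1}|H_{p-1}^{(w)}|\pi^{w+1}\le\pi$. Since $\pi^k/|k!|\le\pi$, exponentiation gives $\|\omega(X,Y)^{\pm1}-1\|_\pi\le\pi$. For $\nu>0$ use
$$\omega(X-\nu,Y)=\omega(X,Y)\prod_{i=1}^\nu\Big(1-\frac{Y^2}{(X-i)^2}\Big)^{-1}.$$

By continuity, $\omega(x+1,Y)/\omega(x,Y)$ is $1$ for $x\in p\Z_p$ and $1-Y^2/x^2$ for all other $x\in\Z_p$. Hence $\omega(0,Y)=\omega(1,Y)=1$. Also $\omega(x,Y)\omega(1-x,Y)$ has period $1$ in $x$, so it equals $1$. Taking $x=\frac12$ gives $\omega(\frac12,Y)=1$. The gamma quotient is continuous, obeys the same recurrence, and equals $1$ at $x=0$ by the reflection formula. This proves the last claim.
\end{proof}

Thus the first factor in (1.5) is $(t+b')/\omega(b,pt)$. When the residues of $a$ and $b$ are fixed, $p\lambda(a,b)$ is a power series in $Y=pt$ and $Z=pb'$ with $\|p\lambda\|_\pi\le1$.

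\begin{lemma}
If $m\ne0$, then $(a+b)\lambda(a,b)=(a-b)\lambda(a-1,b)$. If $m=0$, then
\begin{equation*}
(a+b)\lambda(a,b)=\frac{t+b'}{\omega(b,a)},\qquad(a-b)\lambda(a-1,b)=\frac{t-b'}{\omega(b,a)}.\tag{2.7}
\end{equation*}
For all $a$ we have $(2a+1)\lambda(a,\frac12)=2t+1$ and
\begin{align*}
p\lambda(a,-k)\,c_{\lfloor k/p\rfloor}(t)&=c_k(a)&&(k=0,1,2,\dots),\tag{2.8}\\
\lambda(a,b)\,b^2c_b(a)&=p\,b'^2c_{b'}(t)&&(b=1,2,3,\dots).\tag{2.9}
\end{align*}
\end{lemma}

\begin{proof}
The first assertion, the first half of (2.7) and the value at $b=\frac12$ follow from (1.5) and Lemma 2.2.

Let $m=0$ and $q=\lfloor k/p\rfloor$. By (2.3) and (2.5),
$$(a-k)c_k(a)=p\,\omega(k+1,a)(t-q)c_q(t),\qquad\frac{b^2c_b(a)}{a+b}=p\,\omega(b,a)\frac{b'^2c_{b'}(t)}{t+b'}.$$
Since $(-k)'=-q$ and $\omega(k+1,a)\omega(-k,a)=1$, these are (2.8) and (2.9) for $m=0$. Induction on $m$, using (2.3) and the first assertion, gives them for all $m$ as identities of rational functions of $t$.

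Finally, if $m=0$ then $a-1=(p-1)+p(t-1)$. For positive integers $b$, (2.9) and (2.3) give
$$\frac{\lambda(a-1,b)}{\lambda(a,b)}=\frac{t-b'}{t+b'}\cdot\frac{a+b}{a-b}.$$
The second half of (2.7) follows by continuity in $b$.
\end{proof}

For $X=pn$ and $Y=pt$, formula (2.8) reads
\begin{equation*}
c_{pn}(a)=\kappa_m(X,Y)c_n(t),\qquad\kappa_m(X,Y)=\omega(X,Y)\prod_{i=1}^m\frac{i+Y+X}{i+Y-X}.\tag{2.10}
\end{equation*}
Note that $\|\kappa_m-1\|_\pi\le\pi$ and $\kappa_m(0,Y)=1$.

\begin{theorem}
Let $p$ be an odd prime. There are functions $F:\Z_p^2\to\Q_p$ and $G:\Z_p^3\to\Q_p$ with the following properties.

{\rm(i)} The identities {\rm(1.6)} and {\rm(1.7)} hold for every positive integer $N$ and all $a,b\in\Z_p$ with $-b\notin\{0,1,\dots,pN'-1\}$.

{\rm(ii)} When the residues of $N,a,b$ modulo $p$ are fixed, $F$ and $G$ are power series in $X=pN'$, $Y=pt$, $Z=pb'$, and
$$\|F\|_\pi\le\pi^{-1},\qquad\|G\|_\pi\le\pi^{-2}.$$
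If $p\mid N$, $p\mid a+1$ and $p\nmid b$, then $\|G\|_\pi\le\pi^{-1}$.

{\rm(iii)} $G(N,a,b)=G(b,a,N)$ for all $N,a,b\in\Z_p$.
\end{theorem}

\begin{proof}
We first construct $G$. Fix $\nu,j\in\{0,\dots,p-1\}$ and write $N=X-\nu$, $b=Z-j$. Then $\delta=\delta(N,b)$ is $1$ if $\nu+j<p$, and $X+Z-p$ otherwise. For $0\le m<p$ and $a=m+Y$ put
\begin{gather*}
\alpha_m=(a+N)(a+b),\qquad\beta_m=(a-N)(a-b),\\
h_m=-\frac2a\quad(m\ne0),\qquad h_0=-\frac2Y\Big(1-\frac1{\omega(N,Y)\omega(b,Y)}\Big).
\end{gather*}
Let $\tau$ be the substitution $Y\mapsto Y-p$. We extend any family $(f_m)_{0\le m<p}$ to negative indices by $f_{m-p}=\tau f_m$. Consider the system
\begin{equation*}
\alpha_mR_m-\beta_mR_{m-1}=h_m\qquad(0\le m<p).\tag{2.11}
\end{equation*}

\emph{Step 1: solving the system in Laurent series.} Choose real numbers $|p|<r_1<r_2<r_3<\pi$. Let $\mathcal B$ be the completion of $\Q_p[X,Y^{\pm1},Z^{\pm1}]$ for the multiplicative norm
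$$\Big\|\sum f_{ikl}X^iY^kZ^l\Big\|=\max|f_{ikl}|r_1^ir_2^kr_3^l.$$
Since $\tau Y^k=Y^k(1-p/Y)^k$, we have $\|\tau f-f\|\le(|p|/r_2)\|f\|$ on $\mathcal B$.

Each of the linear forms $a\pm N$, $a\pm b$ has a single term of largest norm, so it is invertible in $\mathcal B$. Let $m$ run over $p$ consecutive integers. The largest terms of $a\pm N$ are then $Y$, once, and a reduced residue system modulo $p$. Those of $a\pm b$ are $\pm Z$, once, and a reduced residue system. Therefore $\|\alpha_i\|\le1$, $\|\beta_i\|\le1$, and
$$\Big\|\prod_{i=m-p+1}^m\alpha_i\Big\|=r_2r_3,\qquad\|\rho_m+1\|<1,\quad\text{where }\rho_m=\prod_{i=m-p+1}^m\frac{\beta_i}{\alpha_i}.$$
Applying (2.11) $p$ times gives
\begin{equation*}
(1-\rho_m\tau)R_m=\sum_{i=m-p+1}^m\frac{\beta_{i+1}\cdots\beta_m}{\alpha_i\cdots\alpha_m}h_i.\tag{2.12}
\end{equation*}
The operator $1-\rho_m\tau$ differs from $2$ by an operator of norm less than $1$. As $p$ is odd, it is a bijective isometry of $\mathcal B$. So (2.12) determines $R_{p-1}$, and the first $p-1$ equations of (2.11) then determine $R_0,\dots,R_{p-2}$. The last equation holds by (2.12). Hence (2.11) has a unique solution in $\mathcal B^p$.

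By Lemma 2.2, $\|h_i\|\le\pi/r_2$ if $p\mid i$, while $\|h_i\|=1$ otherwise. So (2.12) yields
\begin{equation*}
\|R_m\|\le\pi/(r_2^2r_3).\tag{2.13}
\end{equation*}
Suppose that $\nu=0$, $j\ne0$ and $m=p-1$. The term $i=0$ of (2.12) is $\rho_mh_0/\beta_0$, where $\|\beta_0\|=r_2$. The other terms have norm at most $1/r_3$. In this case, therefore,
\begin{equation*}
\|R_{p-1}\|\le\pi/r_2^2.\tag{2.14}
\end{equation*}
The same argument gives uniqueness when $X$ is replaced by a fixed element of $p\Z_p$.

\emph{Step 2: the finite sums solve the system.} Let $X=pn$ with $n\ge1$, so that $N'=n$. With $t=Y/p$ and $b'=Z/p$ put
$$D_m=S_N(a,b)-\lambda(a,b)S_n(t,b'),\qquad R_m^*=\frac{D_m}{N^2c_N(a)}.$$
By (2.4), (2.5) and Lemma 2.3,
\begin{equation*}
(a+b)D_m-(a-b)D_{m-1}=-a\,h_mW_N(a).\tag{2.15}
\end{equation*}
Indeed, the left side is $2W_N(a)$ if $m\ne0$, and $2W_N(a)-2W_n(t)/\omega(b,Y)$ if $m=0$. Dividing by $-aW_N(a)$ and using (2.3), we see that $(R_m^*)$ satisfies (2.11).

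We claim that $\delta R_m^*$ is a power series converging for $|Y|,|Z|<\pi$. The terms of $S_N(a,b)$ with $k\not\equiv j\pmod p$ have no pole there. The term $k=j+pq$ combines with the $q$-th term of $S_n(t,b')$ to give
$$\frac{c_k(a)-p\lambda(a,b)c_q(t)}{Z+pq},$$
and the numerator vanishes at $Z=-pq$ by (2.8). Every $q\le n-1$ is paired in this way, except $q=n-1$ when $\nu+j\ge p$. In that case $Z+pq=\delta$. So $\delta D_m$ is a convergent power series.

For an integer $a$ let $D(a)$ be the value of $D_{\langle a\rangle_p}$ at $Y=a-\langle a\rangle_p$, regarded as a function of $Z$. Since $\lambda(0,b)=b'/b$, we have $D(0)=0$. The right side of (2.15) vanishes at the integers $-N<a<N$. Hence $D(a)=0$ for $-N\le a<N$. These integers are exactly the zeros of $c_N(a)$, and the zeros are simple. This proves the claim.

As $\delta$ is invertible, the uniqueness in Step 1 now gives $R_m|_{X=pn}=R_m^*$.

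\emph{Step 3: proof of {\rm(i)} and {\rm(ii)}.} Take a monomial $Y^kZ^l$ with $k<0$ or $l<0$. Its coefficient in $\delta R_m$ is a power series in $X$ that converges for $|X|\le r_1$. By Step 2 it vanishes at $X=p,2p,\dots$, so it is zero by Strassman's theorem. Thus $G=\delta R_m$ is a power series, and (1.6) holds. This series is determined by its values at $X=p,2p,\dots$, so it does not depend on the radii. Letting $r_1,r_2,r_3\to\pi$ in (2.13) and (2.14) gives the bounds for $G$.

For $F$ repeat the argument with $\alpha_m=a+N$, $\beta_m=N-a$, $\delta=1$ and $D_m=S_N(a)-(-1)^mS_n(t)$, omitting $\omega(b,Y)$ from $h_0$. The left side of (2.15) becomes $D_m+D_{m-1}$. We still have $\|\rho_m+1\|<1$, because $(-1)^p=-1$. The product of the $\alpha_i$ now has norm $r_2$, so $\|R_m\|\le\pi/r_2^2$.

\emph{Step 4: proof of {\rm(iii)}.} For positive integers $N,b$ put $\Omega_{N,b}(a)=b^2c_b(a)S_N(a,b)$. By Lemma 2.1,
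$$\Omega_{N,b}(a)-\Omega_{N,b}(a-1)=-2aW_b(a)W_N(a),\qquad\Omega_{N,b}(0)=0.$$
So the polynomial $\Omega_{N,b}$ is symmetric in $N$ and $b$. (This symmetry is classical and goes back to Ramanujan; see \cite[Chapter X]{B}.) By (1.6) and (2.9),
$$N^2c_N(a)\,b^2c_b(a)\,G(N,a,b)=\delta(N,b)\big(\Omega_{N,b}(a)-p\,\Omega_{N',b'}(t)\big).$$
The right side is symmetric in $N$ and $b$, and (iii) follows by continuity.
\end{proof}

Taking $s=2$ in (2.1) gives the following.

\begin{corollary}
Let $p>3$ be a prime. Then $F$ and $G$ take values in $\Z_p$, and their residues modulo $p$ depend only on the residues of $N,a,b$. Modulo $p^r$ they are given by their terms of degree $d$ with $d-\lfloor\frac{d+2}{p-1}\rfloor<r$.
\end{corollary}

\begin{theorem}
Let $p>3$ be a prime, $n\ge1$, and $a,b\in\Z_p$ with $-b\notin\{0,\dots,pn-1\}$. Put $\ell=p-\langle-b\rangle_p$ and $Q_k=\prod_{i=\ell}^{k-1}(i-a)(i+1+a)/i^2$. Then, modulo $p^3n^2c_n(t)$,
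$$S_{pn}(a,b)\equiv\lambda(a,b)S_n(t,b')+p^2n^2c_n(t)\Big(\frac23Q_pB_{p-3}(-a)-\sum_{k=\ell}^{p-1}\frac{Q_k}{k^3}\Big).$$
\end{theorem}

\begin{proof}
Put $G_k=G(k,a,p)$. By Corollary 2.1 and reciprocity, $G(pn,a,b)\equiv G_\ell\pmod p$. In view of (2.10) it suffices to find $G_\ell$ modulo $p$. For $1\le k<p$, take $b=p$ in (1.6) and subtract the case $N=k$ from the case $N=k+1$. This gives
$$(k-a)(k+1+a)G_{k+1}-k^2G_k=\frac1{k+p}.$$
Hence $G_\ell\equiv Q_pG_p-\sum_{k=\ell}^{p-1}Q_k/k^3\pmod p$.

By (2.11), $G(0,i,0)-G(0,i-1,0)=-2/i^3$ for $0<i<p$. So $G_p\equiv G(p,0,p)-2H_m^{(3)}\pmod p$. We have $c_k(Y)=-Y/k+O(Y^2)$ for $k\ge1$, and $\lambda(Y,p)=1/p+O(Y^2)$. Comparing coefficients of $Y$ in (1.6), and using (2.2) and $p\mid H_{p-1}^{(3)}$, we get
\begin{equation*}
G(p,0,p)=\frac1p\sum_{k=1}^{p-1}\frac1{k(k+p)}\equiv\frac23B_{p-3}\pmod p.\tag{2.16}
\end{equation*}
Finally $H_m^{(3)}\equiv\sum_{i=1}^mi^{p-4}\equiv-\frac13(B_{p-3}(-a)-B_{p-3})\pmod p$. Thus $G_p\equiv\frac23B_{p-3}(-a)\pmod p$.
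\end{proof}

\begin{remark}
The conditions on $p$ in Theorem 2.1 and Corollary 2.1 are necessary. For $p=2$, $N=2$ and $a=-2$, the identity (1.7) would read $-1=1$. For $p=3$ the equality in (2.16) gives $G(3,0,3)=7/60$, so $G$ is not integral and the bound $\pi^{-2}$ is attained.
\end{remark}

\section{Congruences for $\sum_{k=0}^{pn-1}\binom ak\binom{-1-a}k$ and $\sum_{k=0}^{pn-1}\binom ak\binom{-1-a}k\frac{2a+1}{2k+1}$ modulo $p^4$}

Let $\eps=\pm1$. Put $U_N=S_N$ if $\eps=-1$ and $U_N=T_N$ if $\eps=1$. Since $T_N(a)=(a+\frac12)S_N(a,\frac12)$, formula (2.4) gives $U_N(a)-\eps U_N(a-1)=2W_N(a)$.

\begin{lemma}
Let $p$ be an odd prime. There are power series $g_m(X,Y)$, $0\le m<p$, with $\|g_m\|_\pi\le\pi^{-1}$, such that for all $n\ge1$ and $a\in\Z_p$,
\begin{equation*}
U_{pn}(a)=\eps^mU_n(t)+p^2n^2c_n(t)\,g_m(pn,pt).\tag{3.1}
\end{equation*}
They satisfy
\begin{gather*}
\eps^mg_m=g_0-2\omega(X,Y)\Phi_m,\qquad\Phi_m=\sum_{i=1}^m\frac{\eps^i}{(i+Y)(i+Y-X)}\prod_{l=1}^{i-1}\Big(1+\frac{2X}{l+Y-X}\Big),\tag{3.2}\\
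(Y+X)g_0(X,Y)-\eps(Y-X)g_{p-1}(X,Y-p)=\frac2Y\big(1-\omega(X,Y)\big).\tag{3.3}
\end{gather*}
\end{lemma}

\begin{proof}
Take $g_m=\kappa_mF(X,a)$ if $\eps=-1$, and $g_m=(a+\frac12)\kappa_mG(X,a,\frac12)$ if $\eps=1$. Then (3.1) follows from Theorem 2.1, Lemma 2.3 and (2.10). Insert (3.1) in the recurrence for $U_{pn}$, and use (2.3) and (2.5). For $m=0$ we get (3.3). For $m\ne0$ we get
$$g_m-\eps g_{m-1}=-\frac{2\kappa_m}{(m+Y)(m+Y+X)},$$
which sums to (3.2). These relations hold for all $X=pn$ and $Y\in p\Z_p$, hence identically. Theorem 2.1(ii) gives $\|g_{p-1}\|_\pi\le\pi^{-1}$. Since $\|\omega\Phi_m\|_\pi\le1$, the same bound holds for every $m$.
\end{proof}

\begin{theorem}
Let $p>3$ be a prime, $a\in\Z_p$ and $n\ge1$. Put $\Sigma_m^{\pm}=\sum_{i=1}^m(\pm1)^i(H_i+H_{i-1})/i^2$. Then, modulo $p^4n^2c_n(t)$,
\begin{align*}
S_{pn}(a)&\equiv(-1)^mS_n(t)-p^2n^2c_n(t)\Big\{E_{p^2-p-2}(-a)+(-1)^mpn\Big(\frac13B_{p-3}+2\Sigma_m^-\Big)\Big\},\\
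T_{pn}(a)&\equiv T_n(t)+2p^2n^2c_n(t)\Big\{\frac{B_{p^2-p-1}(-a)}{p^2-p-1}+pn\big(B_{p-3}-\Sigma_m^+\big)\Big\}.
\end{align*}
\end{theorem}

\begin{proof}
By (2.1) with $s=1$, the terms of $g_m(pn,pt)$ of degree at least $2$ vanish modulo $p^2$. Put $\phi(a)=g_m(0,pt)$ and $\mu=\frac{\partial g_0}{\partial X}(0,0)$. Since $\frac{\partial\Phi_m}{\partial X}(0,0)=\Sigma_m^\eps$, formula (3.2) gives
\begin{equation*}
g_m(pn,pt)\equiv\phi(a)+\eps^mpn(\mu-2\Sigma_m^\eps)\pmod{p^2}.\tag{3.4}
\end{equation*}

We first find $\phi(0)$ and $\mu$. The coefficients of $Y$ in $S_N(Y)$ and $T_N(Y)$ are $-H_{N-1}$ and $2H_{2N-1}-2H_{N-1}$. For $X=pn$ put
$$\xi(X)=\frac1X\sum_{0<i<X,\ p\nmid i}\frac1i=\frac12\sum_{0<i<X,\ p\nmid i}\frac1{i(X-i)}.$$
Comparing coefficients of $Y$ in (3.1) with $m=0$, we obtain
$$g_0(X,0)=\xi(X)\quad(\eps=-1),\qquad g_0(X,0)=2\xi(X)-4\xi(2X)\quad(\eps=1).$$
Multiplication by $2$ permutes the units modulo $p^s$, and $p>3$. So the sum of their inverse squares vanishes modulo $p^s$. Thus $\xi(p^s)\to0$, and $\phi(0)=0$ in both cases. For $\eps=-1$, (2.2) now gives $\mu\equiv\xi(p)/p\equiv-\frac13B_{p-3}\pmod p$. For $\eps=1$ it follows that $\mu\equiv(2-8)(-\frac13B_{p-3})=2B_{p-3}\pmod p$.

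By (3.2) and (3.3) at $X=0$, the difference $\phi(a)-\eps\phi(a-1)$ is $-2/a^2$ if $p\nmid a$, and $0$ if $p\mid a$. Hence, for integers $a\ge0$,
\begin{equation*}
\phi(a)=-2\sum_{0<i\le a,\ p\nmid i}\frac{\eps^{a-i}}{i^2}.\tag{3.5}
\end{equation*}
For even $e>0$ we have the classical formulas
\begin{equation*}
\sum_{i=1}^a(-1)^{a-i}i^e=\frac12E_e(-a),\qquad\sum_{i=1}^ai^e=-\frac{B_{e+1}(-a)}{e+1}.\tag{3.6}
\end{equation*}
Take $e=p^2-p-2$. By Euler's theorem, $\phi(a)$ is congruent modulo $p^2$ to $-E_e(-a)$ if $\eps=-1$, and to $2B_{e+1}(-a)/(e+1)$ if $\eps=1$. By continuity this holds for all $a\in\Z_p$. Substituting in (3.4) and (3.1) completes the proof.
\end{proof}

\begin{corollary}
Let $p>3$ be a prime, $a\in\Z_p$ and $n\ge1$. Then, modulo $p^3n^2c_n(t)$,
\begin{align*}
S_{pn}(a)&\equiv(-1)^mS_n(t)-p^2n^2c_n(t)E_{p-3}(-a),\\
T_{pn}(a)&\equiv T_n(t)-p^2n^2c_n(t)B_{p-2}(-a).
\end{align*}
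In particular, the conjecture {\rm(1.4)} is true.
\end{corollary}

\begin{proof}
We have $g_m(pn,pt)\equiv\phi(m)\pmod p$. Apply (3.5) and (3.6) with $e=p-3$. In the four cases (1.1) we have $t\in\{a,-1-a\}$, so $c_k(t)=c_k(a)$ for all $k$. It remains to recall from \cite[Section 2]{S3} that
$$E_{p-3}(\tfrac12)\equiv4E_{p-3},\quad E_{p-3}(\tfrac13)\equiv\tfrac32B_{p-2}(\tfrac13),\quad E_{p-3}(\tfrac16)\equiv20E_{p-3}\pmod p.\qedhere$$
\end{proof}

Since $c_1(t)=-t(t+1)$, the case $n=1$ gives (1.2) and (1.3). In the case excluded from (1.3), dividing by $2a+1$ would lose precision. Theorem 2.1 avoids this loss.

\begin{corollary}
Let $p>3$ be a prime and $a\equiv-\frac12\pmod p$. Then
$$\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\frac1{2k+1}\equiv\frac1p+\frac{14}3p^2t(t+1)B_{p-3}\pmod{p^3}.$$
\end{corollary}

\begin{proof}
Here $m=\frac{p-1}2$ and $\lambda(a,\frac12)=1/p$. By Corollary 2.1, (3.5) with $\eps=1$, and (2.2),
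$$G(p,a,\tfrac12)\equiv G(0,m,\tfrac12)=\frac{\phi(m)}{m+\frac12}=-\frac4pH_m^{(2)}\equiv-\frac{28}3B_{p-3}\pmod p.$$
Now use (1.6) and (2.10).
\end{proof}

We next show that the double sums in Theorem 3.1 are unavoidable. A \emph{letter} is a pair $(j,\eta)$ with $j\ge1$ and $\eta=\pm1$. For a word $u=(j_1,\eta_1)\cdots(j_d,\eta_d)$ define the harmonic sum of \emph{depth} $d$ by
$$H_u(m)=\sum_{m\ge i_1>\dots>i_d\ge1}\frac{\eta_1^{i_1}\cdots\eta_d^{i_d}}{i_1^{j_1}\cdots i_d^{j_d}},\qquad H_\emptyset(m)=1.$$
Let $u_d$ be the word formed by $(2,\eps)$ followed by $d$ letters $(1,1)$.

\begin{lemma}
As a function of the even integer $m\ge0$, the sum $H_{u_d}(m)$ is not a polynomial over $\Q$ in $m$ and harmonic sums of depth at most $d$.
\end{lemma}

\begin{proof}
We first check, by a standard difference argument, that the $H_u$ are linearly independent over $\Q(m)$. Suppose that $\sum f_u(m)H_u(m)=0$ for all large even $m$. Choose such a relation with least maximal depth $\ell$, and then with the fewest words of depth $\ell$. Clearly $\ell\ge1$, and we may assume that one of these words has coefficient $1$. For a letter $x=(j,\eta)$ and even $m$,
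$$H_{xv}(m+2)=H_{xv}(m)+\theta_x(m)H_v(m)+\cdots,\qquad\theta_x(m)=\frac\eta{(m+1)^j}+\frac1{(m+2)^j},$$
where the omitted words are shorter than $v$. Subtract the relation at $m$ from the relation at $m+2$. By minimality, all coefficients of the result vanish. So $f_u$ is constant when $u$ has depth $\ell$, and for $v$ of depth $\ell-1$,
$$f_v(m)-f_v(m+2)=\sum_xf_{xv}\,\theta_x(m).$$
In the partial fraction expansion of the left side, the coefficients of $(m-k)^{-j}$ sum to zero over even $k$, and also over odd $k$. This forces all $f_{xv}=0$, a contradiction.

A product $H_uH_v$ is the sum of $H_w$ over the shuffles $w$ of $u$ and $v$, plus sums of smaller depth. By Radford's theorem \cite{R}, the shuffle algebra over $\Q$ is the polynomial algebra on the Lyndon words, for any ordering of the letters. As in \cite{H}, induction on the depth now shows two things. The $H_u$ with $u$ Lyndon are algebraically independent over $\Q(m)$. Also, every $H_u$ is a polynomial in those of no greater depth. If we order the letters so that $(2,\eps)<(1,1)$, then $u_d$ is a Lyndon word of depth $d+1$. The lemma follows.
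\end{proof}

\begin{theorem}
Let $r\ge3$, and let $U_p$ be $S_p$ or $T_p$.

{\rm(i)} There is a finite set of harmonic sums of depth at most $r-2$ with the following property. For every odd prime $p$ and every $t\in\Z_p$, some $\Z_p$-linear combination of them is congruent to $\eps^mU_p(m+pt)$ modulo $p^r$ for all $0\le m<p$.

{\rm(ii)} Let $\mathcal M$ be any finite set of monomials in $m$ and harmonic sums of depth less than $r-2$. Let $p$ be sufficiently large in terms of $\mathcal M$ and $r$, and let $p\nmid t(t+1)$. Then no $\Q_p$-linear combination of $\mathcal M$ is congruent to $U_p(m+pt)$ modulo $p^r$ for all even $m$ with $0\le m<p$.
\end{theorem}

\begin{proof}
Put $d=r-3$. By (3.1) and (3.2),
$$\eps^mU_p(m+pt)=U_p(pt)+2p^2t(t+1)\,\omega(p,pt)\,\Phi_m(p,pt).$$
The coefficient of $X^iY^k$ in $\Phi_m$ is a fixed integral combination of harmonic sums of depth at most $i+1$. Only the terms with $i+k\le d$ matter modulo $p^r$. This proves (i).

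Among these terms, the only one of depth $d+1$ is $2^dX^dH_{u_d}(m)$. Enlarge $\mathcal M$ so that it contains $1$ and all the other sums that occur. By Lemma 3.2, $H_{u_d}$ is not in the $\Q$-span of $\mathcal M$. So there is a finite sum $\Lambda(f)=\sum_{m\text{ even}}l_mf(m)$, with $l_m\in\Z$, that vanishes on $\mathcal M$ but not on $H_{u_d}$. Let $p$ exceed every $m$ in this sum, and let $\Lambda(H_{u_d})$ be a $p$-adic unit. Then
$$\Lambda\big(U_p(m+pt)\big)\equiv2^{d+1}p^{r-1}t(t+1)\Lambda(H_{u_d})\not\equiv0\pmod{p^r}.$$
Since $\Lambda$ kills every $\Q_p$-linear combination of $\mathcal M$, (ii) follows.
\end{proof}

\begin{remark}
Fix $t$ and $j$, and let $e=p^{r-1}(p-1)-j>0$. As functions of even $m$, the values $B_e(-a)$ and $E_e(-a)$ are congruent modulo $p^r$ to linear combinations of boundedly many sums of depth at most $1$. This follows from their difference equations and Euler's theorem. In the sense of Theorem 3.2, then, $p^3$ is the largest modulus for which such values suffice.
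\end{remark}

\section{Congruences for $\sum_{k=0}^{pn-1}\frac{4k+1}{2k+1}\binom{2k}k\binom{3k}k27^{-k}$ modulo $p^5$}

In this section $p>3$ is a prime, $c_k=c_k(-\frac13)$ and $\chi(i)=(\frac i3)$. Put
$$w_k(y)=\prod_{i=1}^k\frac{i^2-9y^2}{i^2-y^2},\qquad A_N(y)=\sum_{k=0}^{N-1}\frac{4k+1}{2k+1}c_kw_k(y),\qquad V_N(y)=(N^2-y^2)w_N(y).$$
Then $A_N=A_N(0)$. This deformation is suggested by the cubic summations of Gasper and Rahman \cite{GR}, but we prove what we need directly.

\begin{lemma}
For $N\ge1$ we have $A_N(y)-A_N(y-1)=N^2c_NK_N(y)$, where
$$K_N(y)=\frac{18(1-N)(2y-1)(N+y)\,w_N(y)}{(3y-1)(3y-2)(N+3y)(N+3y-1)(N+3y-2)}.$$
\end{lemma}

\begin{proof}
Put $\Pi_k(y)=(k+3y)(k+3y-1)(k+3y-2)(k+1-y)$. Then
\begin{equation*}
\frac{w_k(y-1)}{w_k(y)}=\frac{\Pi_k(1-y)}{\Pi_k(y)}=1-\frac{4k(k+1)(2k+1)(2y-1)}{\Pi_k(y)}.\tag{4.1}
\end{equation*}
So the $k$-th term of $A_N(y)-A_N(y-1)$ is $4k(k+1)(4k+1)(2y-1)c_kw_k(y)/\Pi_k(y)$. This equals $(k+1)^2c_{k+1}K_{k+1}(y)-k^2c_kK_k(y)$, because $(k+1)^2c_{k+1}=(k+\frac13)(k+\frac23)c_k$ and
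\begin{multline*}
k(k-1)(k+y)(k+1-y)-(k+\tfrac13)(k+\tfrac23)(k+1-3y)(k+3y-2)\\
=\tfrac29(k+1)(4k+1)(3y-1)(3y-2).
\end{multline*}
Summing over $k$ proves the lemma.
\end{proof}

\begin{lemma}
For $N=pn$ put
$$f_N(y)=\frac{A_N(y)-\chi(p)A_n(y/p)}{N^2c_N}.$$
Then the rational function $f_N/V_N$ has no pole in the $p$-adic disc $|y|<1$.
\end{lemma}

\begin{proof}
Let $M\ge1$. Since $A_M(y)\prod_{0<i<M}(i^2-y^2)$ is a polynomial, the poles of the even function $A_M/V_M$ lie among the points $\pm i/3$ with $1\le i\le M$. At $i/3$ the function $V_M$ has a simple zero if $3\nmid i$. It is finite and nonzero there if $3\mid i$.

The function $A_M$ is regular at $0$. Also $A_M(\frac13)=1$, and $A_M(\frac23)=-1$ if $M\ge2$. For $3\le i\le M$ the function $K_M/V_M$ is regular at $i/3$. By Lemma 4.1 and induction, $A_M$ is therefore regular at $i/3$ for $1\le i\le M$, and $A_M(i/3)=\chi(i)$ when $3\nmid i$. In particular, $A_M/V_M$ has no pole at $\pm i/3$ when $3\mid i$.

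Apply this with $M=N$ and $M=n$. The quotient $V_N(y)/V_n(y/p)$ has no zero or pole in $|y|<1$. So the only possible poles of $f_N/V_N$ there are simple ones at $\pm pi/3$, where $1\le i\le n$ and $3\nmid i$. At these points the numerator of $f_N$ equals $\chi(pi)-\chi(p)\chi(i)=0$.
\end{proof}

For a Laurent series $f=\sum b_iy^i$ put $\|f\|_r=\sup|b_i|r^i$.

\begin{lemma}
Let $|p|/\pi<r<1$, and let $f$ converge for $|y|=r$. Then
$$\|f(y)-f(y-p)\|_r=|p|\,\|df/dy\|_r.$$
\end{lemma}

\begin{proof}
Put $g=df/dy$. By Taylor's formula,
$$f(y)-f(y-p)=pg+p\sum_{k\ge1}\frac{(-p)^k}{k+1}\cdot\frac{g^{(k)}}{k!}.$$
We have $\|g^{(k)}/k!\|_r\le r^{-k}\|g\|_r$ and $|k+1|\ge\pi^k$. Since $|p|<\pi r$, the first term dominates.
\end{proof}

\begin{lemma}
Let $n=(p-1)p^s$ and $N=pn$. As $s\to\infty$, the quotient $(A_N-\chi(p)A_n)/(N^4c_N)$ tends to a limit $L\in\Q_p$. If $p>5$, then $L\equiv\frac13B_{p-4}(\frac13)\pmod p$.
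\end{lemma}

\begin{proof}
The annulus $|p|/\pi<|y|<1$ does not meet $\Z_p$. So the rational functions below are Laurent series on it. Convergence will mean convergence in $\|\cdot\|_r$ for every $r$ with $|p|/\pi<r<1$.

We have
\begin{align*}
\log\frac{w_n(y/p)}{9^n}&=\sum_{k\ge1}\frac{1-9^{-k}}k\Big(\frac py\Big)^{2k}\sum_{i=1}^ni^{2k},\\
\log\frac{w_N(y)}{w_n(y/p)}&=\sum_{k\ge1}\frac{1-9^k}k\,y^{2k}\sum_{0<i<N,\ p\nmid i}i^{-2k}.
\end{align*}
The inner sums lie in $\Z_p$ and tend to $0$ for each $k$. For the second sum this follows from Lemma 2.2, since $\omega(0,Y)=1$. Also $9^n\to1$. Hence $w_n(y/p)\to1$ and $w_N(y)\to1$. By (4.1), $w_N(y-i)\to1$ for $0\le i<p$. By (2.10), $c_N/c_n\to1$.

Note that $K_0(y)=2(3y-2)^{-2}-2(3y-1)^{-2}$. Lemma 4.1 now gives
$$f_N(y)-f_N(y-p)=\sum_{i=0}^{p-1}K_N(y-i)-\frac{\chi(p)c_n}{p^2c_N}K_n\Big(\frac yp\Big)\longrightarrow h(y),$$
where
$$h(y)=-2\sum_{0<l<3p,\ p\nmid l}\frac{\chi(l)}{(3y-l)^2}\in\Z_p[[y]].$$
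By Lemma 4.3 the derivatives $df_N/dy$ converge. Let $d_N$ be the constant term of the Laurent series $f_N$. Since $1/|i|$ grows at most linearly in $i$, and $r$ ranges over an open interval, $f_N-d_N$ converges too. Its limit $f$ is even, has constant term $0$, and satisfies $f(y)-f(y-p)=h(y)$.

The shift $y\mapsto y-p$ acts separately on the negative and the nonnegative powers of $y$. So Lemma 4.3 shows that $f$ has no negative powers. Write $f=b_2y^2+b_4y^4+\cdots$. Letting $r\to1$ in Lemma 4.3, we get $v_p(b_i)\ge-1-v_p(i)$.

We have $1/V_N\to-y^{-2}$, so the coefficient of $y^{-2}$ in $(f_N-d_N)/V_N$ tends to $0$. By Lemma 4.2, the coefficient of $y^{-2}$ in $f_N/V_N$ is $0$. Hence $d_N\to0$, and $f_N/V_N\to-f/y^2$. By Lemma 4.2 again, the constant term of $f_N/V_N$ is its value at $y=0$. This value is the quotient in the statement. Thus $L=-b_2$.

It remains to compute $b_2$ for $p>5$. The bound on the $b_i$ gives
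$$b_2p^2\equiv f(p)=h(p)=2\sum_{0<l<3p,\ p\nmid l}\frac{\chi(l)}{l^2}\pmod{p^3}.$$
Put $e=p^2(p-1)-1$. We use $B_j(\frac23)=(-1)^jB_j(\frac13)$ and $pB_j(\frac13)\in\Z_p$. Modulo $p^3$ the last sum is
$$\sum_{l=1}^{3p}\chi(l)l^{e-1}=\frac{3^{e-1}}e\sum_{k=1}^e\binom ekp^k\Big(B_{e-k}\Big(\frac13\Big)-B_{e-k}\Big(\frac23\Big)\Big)\equiv3^{e-1}(e-1)p^2B_{e-2}\Big(\frac13\Big).$$
Choose a positive integer $x\equiv\frac13\pmod{p^2}$. Since $p>5$,
$$\frac{B_{e-2}(\frac13)}{e-2}\equiv\sum_{l=1}^{x-1}l^{e-3}\equiv\sum_{l=1}^{x-1}l^{p-5}\equiv\frac{B_{p-4}(\frac13)}{p-4}\pmod p.$$
Therefore $b_2\equiv2\cdot\frac19\cdot(-2)\cdot\frac34B_{p-4}(\frac13)=-\frac13B_{p-4}(\frac13)\pmod p$.
\end{proof}

\begin{theorem}
Let $p>3$ be a prime and $n\ge1$. Then
$$\frac{27^n}{(pn)^4\binom{2n}n\binom{3n}n}\Big(\sum_{k=0}^{pn-1}\frac{4k+1}{2k+1}\cdot\frac{\binom{2k}k\binom{3k}k}{27^k}-\Big(\frac p3\Big)\sum_{k=0}^{n-1}\frac{4k+1}{2k+1}\cdot\frac{\binom{2k}k\binom{3k}k}{27^k}\Big)$$
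is a $p$-adic integer. For $p>5$ it is congruent to $\frac13B_{p-4}(\frac13)$ modulo $p$.
\end{theorem}

\begin{proof}
Take $a=-\frac13$. Then $A_N=2S_N(a)-3T_N(a)$ and $c_k(t)=c_k$. Also $(-1)^m=3(2t+1)=\chi(p)$. By Lemma 3.1 there is a power series $\gamma(X)$ with $\|\gamma\|_\pi\le\pi^{-1}$ such that
$$A_{pn}-\chi(p)A_n=(pn)^2c_n\,\gamma(pn)\qquad(n\ge1).$$
By Lemma 4.4 and (2.10), $\gamma(X)/X^2\to L$ along a sequence $X\to0$. Hence $\gamma(X)/X^2$ is a power series with constant term $L$ and norm at most $\pi^{-3}$. The number in the theorem is its value at $X=pn$. Apply (2.1) with $s=3$. For $p\ge5$ all terms are $p$-adic integers. For $p\ge7$ all terms of positive degree are divisible by $p$. Lemma 4.4 completes the proof.
\end{proof}

Taking $n=1$ we obtain the following.

\begin{corollary}
Let $p>5$ be a prime. Then
$$\sum_{k=0}^{p-1}\frac{4k+1}{2k+1}\cdot\frac{\binom{2k}k\binom{3k}k}{27^k}\equiv\Big(\frac p3\Big)+\frac2{27}p^4B_{p-4}\Big(\frac13\Big)\pmod{p^5}.$$
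\end{corollary}

\begin{remark}
The last assertion of Theorem 4.1 fails for $p=5$ and $n=2$, where the number in question is divisible by $5$. For $p>5$ the theorem shows that $A_{pn}-(\frac p3)A_n$ has exactly the valuation of $(pn)^4c_n$ whenever $p\nmid B_{p-4}(\frac13)$. This holds, for example, for $p=7$ and $p=11$. We do not know whether $L\ne0$ for every prime $p$.
\end{remark}

\end{document}
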